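\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\mon}{\mathfrak{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\Aut}{\operatorname{Aut}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\title[The generic pair conjecture]{Limit Models in Dependent Theories: the generic pair conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Shelah's \emph{generic pair conjecture} at every cardinal for
which it was stated. Its structure side was known for
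$\lambda>|T|^++\beth_\omega^+$. The proof uses reduced
towers and full pairs in dependent (NIP) theories, and rests on a new covering
theorem for externally definable sets.
\end{abstract}

\maketitle

\section{Preliminaries -- Why dependent theories, generic pairs and towers?}

Shelah introduced limit models as a substitute for saturated models in
classes without compactness, and their uniqueness became a test for
superstability. The method of proving uniqueness through reduced and
relatively full towers began in~\cite{ShVi} and was developed
in~\cite{GrVaVi}. Villaveces and Zambrano~\cite{ViZa} carried it over to
metric abstract elementary classes. All this work needs stability, since
a limit model over $M$ has the size of $M$ and realizes every type over
it.

In~\cite{Sh877,Sh900} Shelah proposed that a form of uniqueness survives
in dependent first order theories, and in fact characterizes them. An
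extension of $M$ of the same size may now have to omit most types over
$M$. One can still ask that any two sufficiently rich extensions be
isomorphic by a map that fixes $M$ \emph{setwise}.

\begin{conjecture}[The generic pair conjecture, \cite{Sh900}]\label{conj}
Let $T$ be a complete first order theory,
$\lambda=\lambda^{<\lambda}>|T|$ and $2^\lambda=\lambda^+$. Let
$\langle M_\alpha:\alpha<\lambda^+\rangle$ be a continuous elementary
chain of models of $T$ of size $\lambda$ whose union is saturated of size
$\lambda^+$. Then $T$ is dependent if and only if
\begin{itemize}
\item[$(*)$] there is a club $C\subseteq\lambda^+$ such that the pairs
$(M_\beta,M_\alpha)$, for $\alpha<\beta$ in $C$ both of cofinality
$\lambda$, are all isomorphic.
\end{itemize}
\end{conjecture}

Shelah showed that $(*)$ fails when $T$ has the independence
property~\cite{Sh877,Sh906}. For dependent $T$ he first obtained $(*)$
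for measurable $\lambda$~\cite{Sh900}; Kaplan, Lavi and
Shelah~\cite{KaLaSh} gave a version of that case for finite diagrams. The
best result known to us is that of~\cite{Sh950}, where a long analysis of
decompositions of types yields $(*)$ for $\lambda>|T|^++\beth_\omega^+$.
Under GCH this leaves out $\aleph_1,\aleph_2,\dots$, as well as
$\aleph_{\omega+1}$ and $|T|^+$.

We prove the conjecture in full (Theorem~\ref{main}). Along the way we
show, for dependent $T$ and every $\lambda=\lambda^{<\lambda}>|T|$, that
there are at most $\lambda$ types over the saturated model of size
$\lambda$, up to conjugacy (Corollary~\ref{recount}). We do not use the
decomposition theory of~\cite{Sh900,Sh950}, so the proof is also new for
large $\lambda$.

The plan resembles that of~\cite{ViZa}, where two properties of towers are
played together. A tower is \emph{reduced} when no extension essentially
improves the approximation of its elements by its levels. Such towers are
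dense and survive unions of chains. A tower is \emph{relatively full}
when it contains representatives of all the relevant strong types.

Our scheme is similar, but its content differs. Our towers consist of a
saturated model $M$ and a short tuple $\bar a$ above it. Such a tower is
reduced when the sets that $\bar a$ cuts out of $M$ already have enough
inner approximations cut out by $\bar a$ itself. Strong types are
replaced by \emph{diagrams} of reduced towers. There are only $\lambda$
diagrams, even when there are $2^\lambda$ types, so a model of size
$\lambda$ can be full for them. Suppose that $N$ is full over $M$, that
$N'$ is full over $M'$, and that we have matched reduced towers
$(M,\bar a)$ and $(M',\bar a')$ inside them. A reduced extension
$(M,\bar a\bar b)$ is then matched in two moves:
\begin{align*}
\Delta(M,\bar a\bar b)
&=\Delta(M',\bar a'\bar c)
&&\text{for some $\bar c$ (as the towers are reduced)}\\
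&=\Delta(M',\bar a'\bar b')
&&\text{for some $\bar b'$ in $N'$ (as $N'$ is full).}
\end{align*}

The difficulty lies in the density of reduced towers. We derive it from a
covering theorem (Theorem~\ref{covering}) that holds in every dependent
structure. Its closest predecessor is the theorem of Bays, Ben-Neria,
Kaplan and Simon~\cite{BBKS} that no dependent structure defines a
cofinal family of finite subsets of an uncountable set. We owe to them
the idea of turning a cofinal family into a definable set mapping without
free tuples, and of applying this to honest definitions. The new point is
to build free tuples relative to arbitrary $\lambda$-complete ideals,
which gives a cover in place of a bound on cardinality. The idea of
reaching generic pairs through homogeneous expansions by externally
definable sets is Shelah's~\cite{Sh900,Sh950}.

\emph{Note}: for large $\lambda$, \cite{Sh950} also gives a finer bound
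on the number of conjugacy classes of types, which we do not recover. We
also do not settle Shelah's separate conjecture on the uniqueness of the
models $M_\delta$ with $\delta$ of a fixed cofinality below $\lambda$.

\section{Basic facts on dependent theories}

We work in a monster model $\mon$ of a complete theory $T$ with infinite
models, and count $|T|$ as at least $\aleph_0$. A theory or a structure
is \emph{dependent} if every definable family of sets in it has finite
VC-dimension. A general reference is~\cite{Si}.

\begin{fact}[Sauer--Shelah, see~{\cite[Chapter 6]{Si}}]\label{sauer}
A family of sets of VC-dimension at most $d$ has at most $(n+1)^d$ traces
on any set of size $n$.
\end{fact}

\begin{definition}
Let $M\prec\mon$. For a formula $\varphi(x,y)$ and a tuple $a$ in $\mon$,
put $\varphi(M,a)=\{b\in M^{|x|}:\mon\models\varphi(b,a)\}$. Sets of this
form are \emph{externally definable}. They are \emph{definable} if $a$
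can be taken in $M$. The expansion of $M$ by all externally definable
sets is denoted by $M^{\mathrm{Sh}}$.
\end{definition}

\begin{fact}[Shelah~\cite{Sh783}, see also~{\cite[Chapter 3]{Si}}]\label{expansion}
If $T$ is dependent, then $M^{\mathrm{Sh}}$ is dependent and eliminates
quantifiers. In particular, every set definable in $M^{\mathrm{Sh}}$ is
an externally definable set of $M$.
\end{fact}

\begin{fact}[Honest definitions, Chernikov--Simon~\cite{ChSi}]\label{honest}
Let $T$ be dependent and let $X\subseteq M^k$ be externally definable.
There is a formula $\psi(x,z)$ such that for every finite
$X_0\subseteq X$ some $e$ in $M$ satisfies
$X_0\subseteq\psi(M,e)\subseteq X$.
\end{fact}

An ideal is \emph{$\lambda$-complete} if it is closed under unions of
fewer than $\lambda$ sets. Sets outside an ideal are called
\emph{positive}. If $I$ and $I'$ are ideals on $W$ and $W'$, their Fubini
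product $I\otimes I'$ consists of the sets $S\subseteq W\times W'$ such
that
\[
\{w\in W:\{w':(w,w')\in S\}\notin I'\}\in I.
\]
It is proper and $\lambda$-complete if both factors are. A rectangle is
positive exactly when both of its sides are.

\begin{assumption}
From now on $\lambda$ is a regular uncountable cardinal, and \emph{small}
means of size less than $\lambda$. No other cardinal arithmetic is
assumed unless it is stated.
\end{assumption}

\section{Covers and Inner Approximations}

This section contains the combinatorial part of the argument. We first
prove the covering theorem in an arbitrary dependent structure, and then
apply it to the externally definable sets of a $\lambda$-saturated model.

\subsection{Existence of free tuples}

Fix a dependent structure $\mathfrak{A}$, a definable family
$\D=\{D_e:e\in E\}$ of sets of $k$-tuples, with $E$ definable, and an
arbitrary set $X$ of $k$-tuples of $\mathfrak{A}$.

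\begin{definition}
A subset of $X$ is \emph{bounded} if it is covered by finitely many
members of $\D$. It is \emph{locally bounded} if all its small subsets
are bounded. Let $J$ be the family of unions of fewer than $\lambda$
locally bounded subsets of $X$.
\end{definition}

Since $\lambda$ is regular, $J$ is a $\lambda$-complete ideal on $X$,
possibly improper.

\begin{definition}
Let $j\ge1$, let $R(x,y_1,\dots,y_{j-1},z)$ be a formula of
$\mathfrak{A}$, and let $W$ be any set of values for the tuple $z$. We
call $R$ a \emph{set mapping over $W$} if
\[
\{x\in X:R(x,b_1,\dots,b_{j-1},c)\}
\]
is bounded for all $b_1,\dots,b_{j-1}\in X$ and $c\in W$. For
$\bar b=(b_1,\dots,b_j)\in X^j$, let $\bar b^{\,l}$ be $\bar b$ with its
$l$-th entry deleted. We say that $\bar b$ is \emph{$R$-free over $c$} if
$\neg R(b_l,\bar b^{\,l},c)$ holds for every $l\le j$.
\end{definition}

\begin{lemma}[Free tuples]\label{free}
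Suppose that $X\notin J$. Let $R(x,y_1,\dots,y_{j-1},z)$ be a set mapping
over $W$, and let $I$ be a proper $\lambda$-complete ideal on $W$. Then
there is $\bar b\in X^j$ such that
\[
\{c\in W:\bar b\text{ is $R$-free over }c\}\notin I.
\]
\end{lemma}

\begin{proof}
We argue by induction on $j$, for all $R$, $W$ and $I$ at once. We first
meet the $j$ requirements separately, but on several positive sets
simultaneously.

\medskip
\noindent\emph{Claim. If $W_1,\dots,W_m\subseteq W$ are positive, there
is $\bar b\in X^j$ such that
$\{c\in W_i:\neg R(b_l,\bar b^{\,l},c)\}$ is positive for all $i\le m$
and $l\le j$.}
\medskip

We begin by finding $b_1,\dots,b_{j-1}$ and a set $Z\subseteq X$ with
$Z\notin J$ such that every choice of $b_j\in Z$ meets the requirements
with $l<j$. If $j=1$, take $Z=X$. If $j>1$, consider
\[
R^*(x,y_1,\dots,y_{j-2};\,y,z_1,\dots,z_m):=
\bigvee_{i\le m}R(x,y_1,\dots,y_{j-2},y,z_i).
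\]
This is a set mapping over $X\times(W_1\times\dots\times W_m)$. Let $I^*$
be the Fubini product of the restrictions of $I$ to $W_1,\dots,W_m$. The
ideal $J\otimes I^*$ is proper and $\lambda$-complete. By the induction
hypothesis there are $b_1,\dots,b_{j-1}\in X$ and $Z\notin J$ such that,
for each $b_j\in Z$, the set of $(c_1,\dots,c_m)$ for which
$(b_1,\dots,b_{j-1})$ is $R^*$-free over $(b_j,c_1,\dots,c_m)$ is
$I^*$-positive. With $\bar b=(b_1,\dots,b_j)$, this set is the rectangle
\[
\prod_{i\le m}\{c\in W_i:\neg R(b_l,\bar b^{\,l},c)\text{ for all }l<j\}.
\]
So each of its sides is positive, as wanted.

It remains to meet the requirements with $l=j$. For $i\le m$ put
\[
Y_i=\bigl\{x\in X:\{c\in W_i:\neg R(x,b_1,\dots,b_{j-1},c)\}\in I\bigr\}.
\]
Let $A\subseteq Y_i$ be small. As $I$ is $\lambda$-complete and
$W_i\notin I$, a single $c\in W_i$ satisfies $R(x,b_1,\dots,b_{j-1},c)$
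for all $x\in A$. Hence $A$ is bounded. Thus $Y_i$ is locally bounded and
belongs to $J$. Any $b_j\in Z\setminus(Y_1\cup\dots\cup Y_m)$ now proves
the Claim.

\medskip
Suppose that the lemma fails for $R$, $W$ and $I$. Given positive sets
$W_1,\dots,W_m$, take $\bar b$ as in the Claim. The set of $c$ over which
$\bar b$ is $R$-free lies in $I$. So for each $i$ there is $l\le j$ such
that $\{c\in W_i:R(b_l,\bar b^{\,l},c)\}$ is positive. By the Claim, its
complement in $W_i$ is positive too. Therefore \emph{every} $W_i$ is
split into two positive sets by one of the $j$ formulas
$R(b_l,\bar b^{\,l},z)$.

Start from $W$ and repeat this splitting $t$ times. We obtain $2^t$
nonempty sets and at most $tj$ instances of $R$, such that any two of the
sets are separated by one of the instances. Choosing one $c$ from each
set, we see that the definable family
$\bigl\{\{(x,\bar y):R(x,\bar y,c)\}\bigr\}_c$ has at least $2^t$ traces
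on a set of at most $tj$ tuples. For large $t$ this contradicts
Fact~\ref{sauer}.
\end{proof}

\subsection{The covering theorem}

\begin{theorem}[Covering]\label{covering}
Let $\D$ be a definable family in a dependent structure, and let $X$ be a
set all of whose finite subsets are contained in members of $\D$. Then
$X$ is the union of fewer than $\lambda$ locally bounded sets.
\end{theorem}

\begin{proof}
Choose $n\ge2$ larger than the VC-dimension of $\D$. Let
$R(x,y_1,\dots,y_{n-1})$ be the formula
\[
\exists e\in E\ \forall e'\in E\
\Bigl(\bigwedge_{l<n}(y_l\in D_e\leftrightarrow y_l\in D_{e'})
\rightarrow x\in D_{e'}\Bigr).
\]
Given $y_1,\dots,y_{n-1}$, choose one member of $\D$ for each trace of
$\D$ on these points. Every $x$ satisfying $R(x,y_1,\dots,y_{n-1})$ lies
in one of the chosen members. So $R$ is a set mapping over the one-point
set $W$ that consists of the empty tuple.

We check that no $\bar b\in X^n$ is $R$-free. Let
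\[
\Sigma=\bigl\{\{l\le n:b_l\in D_e\}:e\in E\bigr\}.
\]
By the hypothesis on $X$, we have $\{1,\dots,n\}\in\Sigma$. By the choice
of $n$, some subset of $\{1,\dots,n\}$ is not in $\Sigma$. Removing
indices one at a time, we find $s\in\Sigma$ and $l\in s$ with
$s\setminus\{l\}\notin\Sigma$. Let $e$ witness $s\in\Sigma$. Every
$D_{e'}$ that agrees with $D_e$ on $\bar b^{\,l}$ must contain $b_l$.
Hence $R(b_l,\bar b^{\,l})$ holds.

Lemma~\ref{free}, with $I=\{\emptyset\}$, now shows that $X\in J$.
\end{proof}

\begin{remark}
Suppose that $\kappa$ is infinite, $\lambda=\kappa^+$, and each member of
$\D$ meets $X$ in fewer than $\kappa$ points. Then locally bounded sets
have size less than $\kappa$, and Theorem~\ref{covering} gives
$|X|\le\kappa$. This is the case proved in~\cite{BBKS}.
\end{remark}

\subsection{Inner approximations in saturated models}

\begin{assumption}\label{nip}
Until the end of Section~\ref{sec:towers}, $T$ is dependent and
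$\lambda>|T|$.
\end{assumption}

\begin{definition}
Let $M$ be a model and $X,Y\subseteq M^k$. We write $Y\ll X$, and call
$Y$ an \emph{inner approximation} of $X$, if every small subset of $Y$ is
contained in a definable subset of $X$.
\end{definition}

For example, let $X$ be a proper initial segment of a $\lambda$-saturated
dense linear order. If $X$ has cofinality at least $\lambda$, then
$X\ll X$. Otherwise $X$ is a small union of definable sets. The next
proposition extends this observation to all dependent theories.

\begin{proposition}\label{approx}
Let $M$ be $\lambda$-saturated. Every externally definable set $X$ of $M$
is the union of fewer than $\lambda$ externally definable sets $Y\ll X$.
\end{proposition}

\begin{proof}
Take $\psi$ as in Fact~\ref{honest}. The family of those sets $\psi(M,e)$
that are contained in $X$ is definable in $M^{\mathrm{Sh}}$, which is
dependent by Fact~\ref{expansion}. A finite union of such sets is a
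definable subset of $X$. Theorem~\ref{covering} therefore gives:
\begin{itemize}
\item[$(\dagger)$] every externally definable set $X$ is the union of
fewer than $\lambda$ sets $Y\ll X$, not necessarily externally definable.
\end{itemize}
It is now enough to enlarge a given $Y\ll X$ to an externally definable
$Y'\ll X$. We do this by applying $(\dagger)$ to a set of parameters.

Order the small subsets of $Y$ by inclusion. Any small family of them has
an upper bound. So whenever a cofinal part of this order is divided into
fewer than $\lambda$ pieces, one of the pieces is cofinal. For each small
$A\subseteq Y$ choose a formula $\theta_A$ and a tuple $e_A$ in $M$ with
$A\subseteq\theta_A(M,e_A)\subseteq X$. Since $|T|<\lambda$, one formula
$\theta$ is equal to $\theta_A$ for cofinally many $A$. The set
\[
E=\{e\text{ in }M:\theta(M,e)\subseteq X\}
\]
is externally definable by Fact~\ref{expansion}. By $(\dagger)$ applied
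to $E$, there is $E_0\ll E$ such that cofinally many $A$ satisfy both
$\theta_A=\theta$ and $e_A\in E_0$.

The sets $\{e\in E_0:M\models\theta(b,e)\}$, for $b\in Y$, have the
finite intersection property. Let $U$ be an ultrafilter on $E_0$
containing them, and let $a\in\mon$ realize the average type of $U$ over
$M$. Then
\[
Y':=\theta(M,a)=\bigl\{b:\{e\in E_0:M\models\theta(b,e)\}\in U\bigr\}
\]
is externally definable and contains $Y$.

Let $A\subseteq Y'$ be small. For each finite $A_0\subseteq A$ pick
$e\in E_0$ with $A_0\subseteq\theta(M,e)$. These tuples form a small
subset of $E_0$, so they lie in a definable set $E_1\subseteq E$. Hence
\[
\{z\in E_1\}\cup\{\theta(b,z):b\in A\}
\]
is a consistent partial type over a small subset of $M$. By saturation it
is realized by some $e$ in $M$, and then
$A\subseteq\theta(M,e)\subseteq X$. This shows that $Y'\ll X$.
\end{proof}

\section{Towers: reduction and fullness}\label{sec:towers}

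We now set up the towers. The three subsections treat reduced towers,
their diagrams, and the extensions that are full for these diagrams.

\subsection{Reduced towers}

\begin{definition}[Towers]
A \emph{tower} is a pair $(M,\bar a)$, where $M\prec\mon$ is
$\lambda$-saturated and $\bar a=(a_i:i<\gamma)$ is a tuple in $\mon$ of
length $\gamma<\lambda$. Entries may be repeated and may lie in $M$. The
\emph{extensions} of $(M,\bar a)$ are the towers $(M,\bar a\bar b)$. An
\emph{$\bar a$-set} is a set $\varphi(M,\bar a)$, where
$\varphi(x,\bar v)$ is a formula without parameters, $x$ is a finite
tuple of variables and $\bar v=(v_i:i<\gamma)$.
\end{definition}

A tower has at most $|T|+|\gamma|<\lambda$ many $\bar a$-sets.

\begin{definition}[Reduced towers]
A tower $(M,\bar a)$ is \emph{reduced} if
\begin{enumerate}
\item[(R1)] every coordinate projection of an $\bar a$-set is an
$\bar a$-set;
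\item[(R2)] every $\bar a$-set $X$ is the union of the $\bar a$-sets $Y$
with $Y\ll X$.
\end{enumerate}
\end{definition}

\begin{proposition}[Density of reduced towers]\label{density}
Every tower has a reduced extension.
\end{proposition}

\begin{proof}
Put $\bar a_0=\bar a$ and suppose that $\bar a_n$ is given. For each
$\bar a_n$-set $X$, choose parameters that define its projections
(Fact~\ref{expansion}). Choose also parameters that define fewer than
$\lambda$ sets $Y\ll X$ covering $X$ (Proposition~\ref{approx}). Append
all of them to $\bar a_n$ to get $\bar a_{n+1}$. Since $\lambda$ is
regular and uncountable, each $\bar a_n$ is small and so is
$\bar a_\omega=\bigcup_n\bar a_n$. Every $\bar a_\omega$-set is an
$\bar a_n$-set for some $n$, so $(M,\bar a_\omega)$ is reduced.
\end{proof}

\begin{proposition}\label{union}
The union of a small nonempty increasing chain of reduced towers is a
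reduced tower.
\end{proposition}

\begin{proof}
The union has small length because $\lambda$ is regular. A formula uses
only finitely many of its entries. So each instance of (R1) and (R2) is
already met in some member of the chain.
\end{proof}

\subsection{Diagrams of reduced towers}

\begin{definition}[Diagrams]\label{diagram}
The \emph{diagram} $\Delta(M,\bar a)$ of a reduced tower consists of
\begin{enumerate}
\item the length of $\bar a$ and $\tp(\bar a/\emptyset)$;
\item the set of formulas $\varphi$ with $\varphi(M,\bar a)=\emptyset$;
\item the set of pairs $(\chi(y,\bar v),\varphi(x,y,\bar v))$ such that
$\chi(M,\bar a)$ is the projection of $\varphi(M,\bar a)$ to the
coordinates $y$;
\item the set of pairs $(\chi,\varphi)$ with
$\chi(M,\bar a)\ll\varphi(M,\bar a)$.
\end{enumerate}
\end{definition}

\begin{remark}\label{count}
There are at most $2^{|T|+|\gamma|}$ diagrams of length $\gamma$. So
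there are at most $\lambda$ diagrams in all if
$\lambda^{<\lambda}=\lambda$. The diagram of the union of a chain is
determined by the diagrams of its members. Finally, item (2) applied to
the formula $x=v_i$ shows that the diagram determines which $a_i$ belong
to $M$.
\end{remark}

The next lemma is the reason for working with reduced towers: their
diagram tells which types are realized in $M$. We write $\equiv$ for
equality of types in $\mon$.

\begin{lemma}\label{step}
Let $(M,\bar a)$ and $(M',\bar a')$ be reduced towers with the same
diagram. Let $\bar b$ and $\bar b'$ be small tuples in $M$ and $M'$
respectively, with $\bar a\bar b\equiv\bar a'\bar b'$. For every $c\in M$
there is $c'\in M'$ with $\bar a\bar bc\equiv\bar a'\bar b'c'$.
\end{lemma}

\begin{proof}
Let $q(x)$ be the set of formulas $\varphi(x,b',\bar a')$ such that
$\varphi(c,b,\bar a)$ holds, where $b$ and $b'$ are corresponding finite
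subtuples of $\bar b$ and $\bar b'$. It is small and closed under
conjunction. We have to realize it in $M'$.

We first show that each $\varphi(x,b',\bar a')\in q$ has a solution in
$M'$. If $b$ is empty, this follows from item (2) of the diagram.
Otherwise, by (R1), the projection of $\varphi(M,\bar a)$ that forgets
$x$ is some $\chi(M,\bar a)$. It contains $b$, so
$b'\in\chi(M',\bar a')$. By item (3), $b'$ is in the projection of
$\varphi(M',\bar a')$, as required. We may thus fix a small
$B\subseteq M'$ that contains a solution of every finite part of $q$.

Next we replace the formulas of $q$ by definable sets of $M'$. Let
$\varphi(x,b',\bar a')\in q$. By (R2) there is a formula $\chi$ with
\[
(c,b)\in\chi(M,\bar a)\ll\varphi(M,\bar a).
\]
Then $\chi(x,b',\bar a')\in q$, and
$\chi(M',\bar a')\ll\varphi(M',\bar a')$ by item (4). So the small set
$(B\times\{b'\})\cap\chi(M',\bar a')$ lies in a definable subset of
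$\varphi(M',\bar a')$. The fibre of that subset over $b'$ is a definable
set $Z\subseteq M'$ with
\[
\{d\in B:\mon\models\chi(d,b',\bar a')\}\ \subseteq\ Z\ \subseteq\
\{d\in M':\mon\models\varphi(d,b',\bar a')\}.
\]
Choose one such $Z$ for each formula in $q$.

Any finitely many of these sets $Z$ have a common point in $B$, because
the corresponding formulas $\chi(x,b',\bar a')$ belong to $q$. As $M'$ is
$\lambda$-saturated, all of them have a common point $c'\in M'$. This
$c'$ realizes $q$.
\end{proof}

\begin{corollary}
Let $M$ be $\lambda$-saturated. Every expansion of $M$ by a small family
of externally definable sets has a further expansion of the same kind
that is $\lambda$-homogeneous.
\end{corollary}

\begin{proof}
By Proposition~\ref{density}, the given sets are $\bar a$-sets for some
reduced tower $(M,\bar a)$. Expand $M$ by all $\bar a$-sets. By
Lemma~\ref{step} with $(M',\bar a')=(M,\bar a)$, the small partial
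isomorphisms of this expansion have the back and forth property.
\end{proof}

\begin{proposition}[Conjugacy]\label{conjugacy}
Let $(M,\bar a)$ and $(M',\bar a')$ be reduced towers with the same
diagram, where $|M|=|M'|=\lambda$. There is $h\in\Aut(\mon)$ with
$h[M]=M'$ and $h(\bar a)=\bar a'$.
\end{proposition}

\begin{proof}
We have $\bar a\equiv\bar a'$. Enumerate $M$ and $M'$ in order type
$\lambda$ and go back and forth with Lemma~\ref{step}, taking unions at
limit stages. This gives a bijection $g:M\to M'$ such that $g$ together
with $\bar a\mapsto\bar a'$ is an elementary map. Extend that map to an
automorphism of $\mon$.
\end{proof}

\begin{corollary}[Counting types up to conjugacy]\label{recount}
Suppose that $\lambda^{<\lambda}=\lambda$, and let $M$ be saturated of
size $\lambda$. For every $\gamma<\lambda$, the group $\Aut(M)$ has at
most $\lambda$ orbits on the set of complete types over $M$ in $\gamma$
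variables.
\end{corollary}

\begin{proof}
For each such type, choose a realization $\bar a$ and a reduced extension
of $(M,\bar a)$. By Proposition~\ref{conjugacy}, two types are conjugate
if the chosen towers have the same diagram. Now use Remark~\ref{count}.
\end{proof}

\subsection{Full extensions}

In this subsection we also assume that $\lambda^{<\lambda}=\lambda$.

\begin{definition}[Full pairs]
Let $M\prec N\prec\mon$ be models of size $\lambda$, with $M$ saturated.
We say that $(N,M)$ is \emph{full} if the following holds. Whenever
$\bar a$ is a small tuple in $N$ and $(M,\bar a\bar b)$ is reduced, there
is $\bar b'$ in $N$ such that $(M,\bar a\bar b')$ is reduced and
$\Delta(M,\bar a\bar b')=\Delta(M,\bar a\bar b)$.
\end{definition}

The tower $(M,\bar a)$ is not required to be reduced here, and $\bar a$
may be empty.

\begin{proposition}[Uniqueness of full pairs]\label{unique}
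Any two full pairs $(N,M)$ and $(N',M')$ are isomorphic.
\end{proposition}

\begin{proof}
Call $(\bar a,\bar a')$ a \emph{match} if $\bar a$ is in $N$, $\bar a'$
is in $N'$, and either both tuples are empty or $(M,\bar a)$ and
$(M',\bar a')$ are reduced towers with the same diagram. For every match
there is $h\in\Aut(\mon)$ with $h[M]=M'$ and $h(\bar a)=\bar a'$. For the
empty match this is the uniqueness of saturated models, and otherwise it
is Proposition~\ref{conjugacy}.

Let $(\bar a,\bar a')$ be a match, take such an $h$, and let $c\in N$. By
Proposition~\ref{density} there is a reduced tower $(M,\bar ac\bar d)$.
Since $(N,M)$ is full, we may take $\bar d$ in $N$. Its image
$(M',\bar a'\,h(c\bar d))$ under $h$ is reduced and has the same diagram.
Since $(N',M')$ is full, there is $c'\bar d'$ in $N'$ such that
$(M',\bar a'c'\bar d')$ is reduced with this diagram too. Thus
$(\bar ac\bar d,\bar a'c'\bar d')$ is a match. By symmetry, we can also
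extend a match so as to include any given element of $N'$.

The union of a small increasing chain of matches is a match, by
Proposition~\ref{union} and Remark~\ref{count}. So in $\lambda$ steps we
obtain enumerations $(a_i:i<\lambda)$ of $N$ and $(a_i':i<\lambda)$ of
$N'$, possibly with repetitions, whose initial segments form a match
cofinally often. By item (1) of Definition~\ref{diagram}, $a_i\mapsto a'_i$
is a well defined isomorphism from $N$ onto $N'$. By Remark~\ref{count},
$a_i\in M$ if and only if $a_i'\in M'$.
\end{proof}

\begin{proposition}[Full pairs on a club]\label{club}
Let $\langle M_\alpha:\alpha<\lambda^+\rangle$ be a continuous elementary
chain of models of size $\lambda$ whose union $M^*\prec\mon$ is
$\lambda^+$-saturated. There is a club $C\subseteq\lambda^+$ such that
$(M_\beta,M_\alpha)$ is full whenever $\alpha<\beta$ are in $C$ and have
cofinality $\lambda$.
\end{proposition}

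\begin{proof}
For each $\xi<\lambda^+$ we find $F(\xi)<\lambda^+$ with the following
properties.
\begin{enumerate}
\item[(a)] Every $1$-type over a small subset of $M_\xi$ is realized in
$M_{F(\xi)}$.
\item[(b)] Let $\alpha\le\xi$ with $M_\alpha$ saturated, let $\bar a$ be
a small tuple in $M_\xi$, and let $\Delta$ be a diagram. If some reduced
tower $(M_\alpha,\bar a\bar b)$ has diagram $\Delta$, then there is one
with $\bar b$ in $M_{F(\xi)}$.
\end{enumerate}
There are at most $\lambda$ requirements, by $\lambda^{<\lambda}=\lambda$
and Remark~\ref{count}. Each of them can be met in $M^*$. For (b), note
that being reduced with diagram $\Delta$ depends only on
$\tp(\bar b/M_\alpha\bar a)$, and that $M^*$ realizes this type. So
$F(\xi)$ exists.

Let $C$ be the club of limit ordinals closed under $F$. If $\beta\in C$
and $\cf(\beta)=\lambda$, every small subset of $M_\beta$ lies in some
$M_\xi$ with $\xi<\beta$. By (a), $M_\beta$ is saturated. By (b),
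$(M_\beta,M_\alpha)$ is full for every $\alpha<\beta$ such that
$M_\alpha$ is saturated. This includes all $\alpha<\beta$ in $C$ of
cofinality $\lambda$.
\end{proof}

\section{Uniqueness of Generic Pairs}

We drop Assumption~\ref{nip} and assemble the proof. The non-structure
side of the conjecture is known.

\begin{fact}[Shelah~\cite{Sh877,Sh906}]\label{ip}
In the setting of Conjecture~\ref{conj}, if $T$ has the independence
property, then $(*)$ fails.
\end{fact}

\begin{remark}
When $\lambda$ is not a strong limit, Fact~\ref{ip} follows from a
standard counting argument. We recall it, since it covers every
$\lambda\le|T|^++\beth_\omega^+$ allowed in the conjecture.

Choose $\mu<\lambda$ with $2^\mu=\lambda$, and let $M$ be saturated of
size $\lambda$. Take a sequence $(a_i:i<\mu)$ in $M$ that is shattered by
a formula. By saturation, it is shattered with parameters from $M$. So
distinct ultrafilters $U$ on $\mu$ have distinct average types $p_U$ over
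$M$, and there are $2^\lambda$ of these types. For $g\in\Aut(M)$, the
type $g(p_U)$ is determined by $U$ and $(g(a_i):i<\mu)$. Hence each $p_U$
has at most $\lambda^\mu=\lambda$ conjugates, and there are more than
$\lambda$ conjugacy classes of types over $M$.

Suppose now that $C$ witnesses $(*)$. Fix $\alpha<\beta$ in $C$ of
cofinality $\lambda$ with $M_\alpha$ saturated. Every type over
$M_\alpha$ is realized in some $M_{\beta'}$ with $\alpha<\beta'\in C$ and
$\cf(\beta')=\lambda$. Since
$(M_{\beta'},M_\alpha)\cong(M_\beta,M_\alpha)$, it is conjugate to one of
the $\lambda$ types realized in $M_\beta$. This is a contradiction.
\end{remark}

\begin{theorem}\label{main}
The generic pair conjecture holds. That is, let $T$ be a complete first
order theory, $\lambda=\lambda^{<\lambda}>|T|$ and $2^\lambda=\lambda^+$.
Let $\langle M_\alpha:\alpha<\lambda^+\rangle$ be a continuous elementary
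chain of models of $T$ of size $\lambda$ whose union is saturated of size
$\lambda^+$. Then $T$ is dependent if and only if there is a club
$C\subseteq\lambda^+$ such that
\[
(M_\beta,M_\alpha)\cong(M_{\beta'},M_{\alpha'})
\]
whenever $\alpha<\beta$ and $\alpha'<\beta'$ are ordinals in $C$ of
cofinality $\lambda$.
\end{theorem}

\begin{proof}
We may assume that the union of the chain is an elementary submodel of
$\mon$. If $T$ is dependent, take $C$ from Proposition~\ref{club}. All
the pairs in question are full, so they are isomorphic by
Proposition~\ref{unique}. If $T$ is not dependent, apply Fact~\ref{ip}.
\end{proof}

\begin{thebibliography}{GrVaVi}

\bibitem[BBKS]{BBKS} M. Bays, O. Ben-Neria, I. Kaplan and P. Simon,
\emph{On large externally definable sets in NIP}, J. Inst. Math. Jussieu
23 (2024).

\bibitem[ChSi]{ChSi} A. Chernikov and P. Simon, \emph{Externally
definable sets and dependent pairs}, Israel J. Math. 194 (2013).

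\bibitem[GrVaVi]{GrVaVi} R. Grossberg, M. VanDieren and A. Villaveces,
\emph{Uniqueness of limit models in classes with amalgamation}, Math.
Log. Q. 62 (2016).

\bibitem[KaLaSh]{KaLaSh} I. Kaplan, N. Lavi and S. Shelah, \emph{The
generic pair conjecture for dependent finite diagrams}, Israel J. Math.
212 (2016).

\bibitem[Sh783]{Sh783} S. Shelah, \emph{Dependent first order theories,
continued}, Israel J. Math. 173 (2009).

\bibitem[Sh877]{Sh877} S. Shelah, \emph{Dependent $T$ and existence of
limit models}, Tbilisi Math. J. 7 (2014).

\bibitem[Sh900]{Sh900} S. Shelah, \emph{Dependent theories and the
generic pair conjecture}, Commun. Contemp. Math. 17 (2015).

\bibitem[Sh906]{Sh906} S. Shelah, \emph{No limit model in inaccessibles},
in: Models, Logics, and Higher-Dimensional Categories, CRM Proc. Lecture
Notes 53, Amer. Math. Soc., 2011.

\bibitem[Sh950]{Sh950} S. Shelah, \emph{Dependent dreams: recounting
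types}, arXiv:1202.5795.

\bibitem[ShVi]{ShVi} S. Shelah and A. Villaveces, \emph{Toward
categoricity for classes with no maximal models}, Ann. Pure Appl. Logic
97 (1999).

\bibitem[Si]{Si} P. Simon, \emph{A Guide to NIP Theories}, Lecture Notes
in Logic 44, Cambridge University Press, 2015.

\bibitem[ViZa]{ViZa} A. Villaveces and P. Zambrano, \emph{Limit models in
metric abstract elementary classes: the categorical case},
arXiv:1304.6797.

\end{thebibliography}

\end{document}
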